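# Crossing Chords and Two-Loop MHV Amplitudes

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the two-loop remainder function of planar $\mathcal N=4$ super-Yang-Mills theory, which measures how far MHV amplitudes and polygonal Wilson loops depart from the BDS ansatz. We obtain it in closed form for any number of particles, constants included. Up to an explicit constant, it is a fixed linear combination of the measures of the sets of one, two, three and four pairwise crossing chords of the polygon.

We then use this formula to prove, for all multiplicities, the antipodal symmetry conjectured by Liu, which had been verified for up to eight particles.

## 1. Introduction

Bern, Dixon and Smirnov (BDS) proposed an all-loop form for planar MHV amplitudes in ref. [1]. The computation of ref. [2], described in Vergu's thesis [3], showed that it needs a correction at two loops and six points. This remainder was evaluated numerically at a few kinematic points, where it agreed with that of the hexagonal Wilson loop [4]. Finding it analytically, and so repairing the ansatz, was left open.

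The six-point function was obtained in refs. [5, 6]. Caron-Huot then found the differential and the symbol for any number $n$ of particles [7], and Golden and Spradlin expressed the differential through classical polylogarithms [8]. Its integration has proceeded one multiplicity at a time, reaching $n=7$ in ref. [9] and $n=8,9$ in ref. [10]. For general $n$ there are also sums of Feynman integrals that can be evaluated numerically [11, 12]. At three loops, symbols are known up to twelve points [13].

A closed formula for all $n$ is known for polygons lying in two dimensions. Heslop and Khoze found that the remainder is then a sum of products of four logarithms, attached to four mutually crossing diagonals [14] (see also ref. [15]). This is the closest antecedent of our work.

We will show that a formula of this kind holds in four dimensions. We put a measure on the chords of the polygon and call $N_k$ the measure of the sets of $k$ pairwise crossing chords. Write $\ln(A_n/A_n^{\rm BDS})=g^4R_n+O(g^6)$ with $g^2=g_{\rm YM}^2N_c/16\pi^2$, so that $R_6$ is four times the function $R_A$ of ref. [3]. Our main result is
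$$
\boxed{\;R_n=\lim_{\epsilon\to0}\Big[-N_4+3N_3-(1+2\zeta_2)N_2+2(\zeta_2+\zeta_3)N_1\Big]-\frac{11n-20}{4}\,\zeta_4\;}\tag{1}
$$
where $\epsilon$ regulates the chords that cut off a single edge.

Our second result concerns parity-even kinematics. Following the discovery of antipodal duality [16], Liu conjectured that the symbol of $R_n$ is reproduced, up to a factor of four, when its entries are reversed and a suitable linear map is applied to its letters [17]. We construct this map for every $n$ and prove the conjecture.

We take three established results as input: the $\bar Q$ equation [18, 19], the box expansion of the one-loop NMHV ratio function [20, 21], and collinear factorisation. They are stated in sec. 3.3. We do not derive the amplitude–Wilson loop duality anew.

The chord measure is the fermion exchange of refs. [7, 19]. Measures of this type are familiar as geodesic currents [22] and from kinematic space [23]. The description of R-invariants as simplices comes from ref. [24].

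## 2. Chords of a Light-like Polygon

### 2.1 The measure

We label edges by integers $e,i,j,k$ and vertices by half-integers $a,b,c,d$, modulo $n$. We write $i^\pm=i\pm\frac12$, and similarly $a^\pm$.

Edge $i$ carries a momentum twistor $Z_i$ and a plane $\bar i=(i{-}1\,i\,i{+}1)$. Vertex $a$ is the line $X_a=(Z_{a^-}Z_{a^+})$, and $x_{ab}^2=\langle X_aX_b\rangle$. We work in the positive domain, where $\langle ijkl\rangle>0$ for $i<j<k<l<i+n$ and $Z_{i+n}=-Z_i$. Other regions are reached by analytic continuation.

A point of the contour is a number $s$ modulo $n$, and $X_s$ interpolates linearly between the vertices. A *chord* is an unordered pair of points. The chords joining edges $i$ and $j$ form the *cell* $ij$. We call it *empty* if the cyclic distance between $i$ and $j$ is at most one, *short* if it is two, and *long* otherwise.

We replace $x^2_{i^-i^+}=0$ by a small $\epsilon_i>0$; in eq. (1) one may take all $\epsilon_i=\epsilon$. On a non-empty cell, let $\Delta_{st}$ be the bilinear interpolation of the four corner values $x^2_{ab}$. The chord density is
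$$
\omega_{st}=\partial_s\partial_t\ln\Delta_{st}=\frac{D_{ij}}{\Delta_{st}^2},\qquad D_{ij}=x^2_{i^-j^-}x^2_{i^+j^+}-x^2_{i^-j^+}x^2_{i^+j^-}.\tag{2}
$$
At $\epsilon=0$ we have $D_{ij}=|\langle\bar ij\rangle\langle\bar ji\rangle|$. The measure of a set of chords will be called its *mass*. A long cell has mass $m_{ij}=-\ln u_{ij}$, where $u_{ij}$ is the usual cross-ratio. A short cell has a mass of order $\ln(1/\epsilon)$.

On empty cells we set $\omega=0$, and we extend $\varphi=\ln\Delta$ continuously by $\partial_s\partial_t\varphi=0$. There $\Delta$ is a product of two linear functions, which depend only on the $\epsilon_i$ and the $x^2_{a,a+2}$. The chords joining two disjoint arcs then always have mass
$$
m\big((s,s')\times(t,t')\big)=\varphi_{st}+\varphi_{s't'}-\varphi_{st'}-\varphi_{s't}.\tag{3}
$$

A set of pairwise crossing chords will be called a *family*. The families of $k$ chords have measure
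$$
N_k=\int_{0<s_1<\dots<s_{2k}<n}d^{2k}s\;\prod_{l=1}^k\omega_{s_l\,s_{l+k}}.\tag{4}
$$
Rescaling a vertex only reparametrises its two edges, so the $N_k$ depend only on the masses of the cells. In particular, $N_1=\sum_a\ln x^2_{a,a+2}-\sum_i\ln\epsilon_i$.

It is useful to set $\lambda=\gamma(1-\gamma)$ and expand $\mathcal N=\sum_{k\ge1}\lambda^kN_k=\sum_k\gamma^kP_k$. This gives
$$
P_1=N_1,\qquad P_2=N_2-N_1,\qquad P_4=N_4-3N_3+N_2 .
$$
The bracket in eq. (1) is
$$
\tilde R_n=-P_4-2\zeta_2P_2+2\zeta_3P_1.\tag{5}
$$

### 2.2 Chords leaving one edge

On edge $e$ write $X_s\propto X_{e^-}+\sigma X_{e^+}$. Then $\Delta_{st}\propto\sigma+\rho(t)$, and
$$
\omega\,ds\,dt=\frac{d\sigma\,|d\rho|}{(\sigma+\rho)^2}.\tag{6}
$$
At $\epsilon=0$, $\rho$ decreases from $\infty$ to $0$ as $t$ goes around the polygon.

The chords joining an interval of one edge to an arc form a *strip*. By eq. (6), the generating function of the families in a strip, including the empty family, is a function $F(m)$ of its mass alone. Moving a corner gives $\partial_s\partial_tF=\lambda\omega F$, or $(e^m-1)F''+F'=\lambda F$. Therefore
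$$
F(m)={}_2F_1(\gamma,1-\gamma;1;1-e^{-m})=1+\lambda m+\lambda^2\big(m-L(m)\big)+\dots,\tag{7}
$$
where $L(m)=\mathrm{Li}_2(1-e^{-m})$. For large $m$, up to exponentially small terms,
$$
F(m)\simeq\frac{\sin\pi\gamma}{\pi}\Big(m+\frac1\gamma+2\zeta_3\gamma^2+O(\gamma^4)\Big).\tag{8}
$$

### 2.3 Three points

Let $s,t,r$ be in cyclic order, on edges $i,j,k$. Define $\alpha_s=\int_t^r\omega_{sq}\,dq$, and define $\alpha_t,\alpha_r$ cyclically. We will need
$$
\kappa_s=\alpha_t\alpha_r-\omega_{tr},\qquad \tau=\alpha_s\alpha_t\alpha_r-\alpha_s\omega_{tr}-\alpha_t\omega_{rs}-\alpha_r\omega_{st},\qquad \Pi=\Delta_{st}\Delta_{tr}\Delta_{rs}.
$$

For three generic edges, take as a basis $Z_i,Z_j,Z_k$ and the point $O=\bar i\cap\bar j\cap\bar k$. After a projective change of parameter, $X_s=Z_i\wedge\big(O+s(y_1Z_j+z_1Z_k)\big)$, and cyclically. Then
$$
\Delta_{st}=y_2t-z_1s,\qquad \omega_{st}=\frac{z_1y_2}{\Delta_{st}^2},\qquad \alpha_s=\frac{y_1}{\Delta_{rs}}+\frac{z_1}{\Delta_{st}},\qquad\langle X_sjk\rangle=1,\tag{9}
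$$
and cyclically. Put $p_{ijk}=z_1z_2z_3=\pm\langle\bar ij\rangle\langle\bar jk\rangle\langle\bar ki\rangle$ and $p_{ikj}=y_1y_2y_3$. Multiplying out, we find
$$
T\equiv\tau\Pi=p_{ijk}+p_{ikj},\qquad K_s\equiv\kappa_s\Pi=(p_{ikj}-p_{ijk})\,s=\pm\langle X_sjk\rangle\langle X_s\,\bar j\cap\bar k\rangle,\tag{10}
$$
$$
\kappa_s\,\partial_s\ln\frac{\langle X_sjk\rangle}{\Delta_{st}}=\alpha_r\omega_{st}+\frac{p_{ijk}}\Pi,\qquad
\kappa_s\,\partial_s\ln\frac{\Delta_{rs}}{\langle X_sjk\rangle}=\alpha_t\omega_{rs}+\frac{p_{ikj}}\Pi.\tag{11}
$$

Written in terms of brackets, these identities are rational and projectively covariant. They therefore hold in the original parameters, and also when two edges are adjacent, in which case both $p$'s vanish. Moreover, any three generic bilinear forms can be brought to the form (9). By continuity, $T$ is constant on every triple of edges of the regularised polygon, and $K_s$ is independent of $t$ and $r$.

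Finally, let us integrate $\kappa_s$ over the cell $jk$, of mass $m$. Let $m_1$ and $m_2$ be the masses of the strips $j\times(k^+,s)$ and $k\times(s,j^-)$. The term $\alpha_t\alpha_r$ counts crossing pairs in which one chord lies in the cell or the first strip, and the other in the cell or the second strip. Eq. (7) gives
$$
S^s_{jk}\equiv\int_{jk}\kappa_s=m_1m_2+L(m)+L(m_1)+L(m_2)-L(m+m_1)-L(m+m_2).\tag{12}
$$
This is the chiral pentagon function of ref. [25].

## 3. The Remainder Function

Before deriving eq. (1), let us write it as a single integral. A chord that crosses both members of a crossing pair lies in one of two rectangles. Their masses are $-\ln U$ and $-\ln V$, where
$$
U=\frac{\Delta_{12}\Delta_{34}}{\Delta_{13}\Delta_{24}},\qquad V=\frac{\Delta_{23}\Delta_{41}}{\Delta_{13}\Delta_{24}},
$$
and $1,\dots,4$ stand for the endpoints $s_1,\dots,s_4$. Chords from different rectangles always cross. Integrating $-\ln UV$ over crossing pairs therefore gives $3N_3$, and integrating $\ln U\ln V$ gives $2N_4$. Hence
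$$
\tilde R_n=\int_{0<s_1<\dots<s_4<n}d^4s\;\omega_{13}\,\omega_{24}\Big[1-2\zeta_2-\tfrac12(2+\ln U)(2+\ln V)\Big]+2(\zeta_2+\zeta_3)N_1 .
$$
The integrand is elementary and has the same form for all $n$.

We will show that $\tilde R_n$ has a limit, that its differential is that of $R_n$, and that the constant is the one in eq. (1).

### 3.1 Removing the regulator

Changing $\epsilon_e$ affects $\omega$ only on the short cell $(e{-}1,e{+}1)$. Let $m$ be its mass, and let $m'$ be the total mass of the chords ending on edge $e$.

On this cell we can choose coordinates $\sigma,\rho>0$ such that $\Delta\propto e^{-m}+\sigma+\rho+\sigma\rho$. A chord crossing $(\sigma,\rho)$ lies in the same cell or ends on edge $e$, apart from an exceptional set. By eq. (6), this set has mass at most $\ln(1+\sigma)+\ln(1+\rho)$. The integral of this bound against $|\partial_m\omega|$ is $O(me^{-m})$.

Every chord of the cell crosses every chord ending on $e$, so
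$$
\partial_m\mathcal N\simeq F'(m)F(m')\simeq\frac{\sin^2\pi\gamma}{\pi^2}\Big(m'+\frac1\gamma+2\zeta_3\gamma^2+\dots\Big).\tag{13}
$$
Thus $\partial_mP_1=1$, $\partial_mP_2\simeq m'$ and $\partial_mP_4\simeq2\zeta_3-2\zeta_2m'$. These cancel in eq. (5).

The error is at most $e^{-m}+e^{-m'}$ times a polynomial in $N_1$, uniformly in the kinematics. So the limit exists and depends only on the cross-ratios $u_{ij}$. We denote it by $\tilde R_n$ as well.

### 3.2 Variation of the crossing numbers

Let $M_k(s,t)$ be the measure of the families of $k$ chords that all cross $(s,t)$. Under a variation of the kinematics, $\delta N_{k+1}=\int\delta\omega\,M_k$. Here $\int$ runs over chords, and $\oint$ will run over unordered triples of points.

Take any function $h$ on chords and put $\Sigma h=h_{st}+h_{tr}+h_{rs}$. A fourth chord can be added to a family with endpoints $1,\dots,6$ in three rectangles. As in eq. (3), their total mass for the measure $\partial\partial h$ is
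$$
2(h_{14}+h_{25}+h_{36})-(h_{13}+h_{35}+h_{51})-(h_{24}+h_{46}+h_{62}).
$$
For a crossing pair the analogous mass is $2(h_{13}+h_{24})-h_{12}-h_{23}-h_{34}-h_{41}$. Integrating over the families gives
$$
\int\partial\partial h\,M_3=2\int h\omega M_2-\oint\alpha_s\alpha_t\alpha_r\,\Sigma h,
$$
$$
2\int\partial\partial h\,M_2=4\int h\omega M_1-\oint\sum_{\rm cyc}h_{tr}(\alpha_t\omega_{rs}+\alpha_r\omega_{st}).
$$
We also have $\oint\sum_{\rm cyc}h_{tr}\alpha_s\omega_{tr}=2\int h\omega M_1$. These three relations combine into
$$
\int\partial\partial h\,(M_3-2M_2)=2\int h\omega\,(M_2-3M_1)-\oint\tau\,\Sigma h.\tag{14}
$$

Now take $h=\delta\varphi$, so that the left side is $\delta N_4-2\delta N_3$. Add $\int\delta\omega\,(M_2-3M_1)=\delta N_3-3\delta N_2$, and subtract the variation of $\oint\tau=2N_3-4N_2$. We obtain the exact formula
$$
\delta P_4=\int\frac{\delta D}{\Delta^2}\,(M_2-3M_1)-\oint\frac{\delta T}{\Pi}.\tag{15}
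$$

The triples of edges behave as follows when $\epsilon\to0$.

- **Pairwise non-adjacent edges.** The integral $H_{ijk}=\int ds\,dt\,dr/\Pi$ converges, and eq. (10) applies.
- **Three distinct edges with one adjacent pair.** Both $T$ and $\delta T$ are $O(\epsilon)$, while $H=O(\ln^2\epsilon)$. These terms vanish.
- **Three consecutive edges $e{-}1,e,e{+}1$.** Here $\tau=-\alpha_t\,\epsilon_eD_{e-1,e+1}/(\Delta_{rs}\Delta_{se^+}\Delta_{e^-r})$. Its integral is $-L(m)\,m'\simeq-\zeta_2m'$, in the notation of sec. 3.1.
- **Two points $\sigma<\sigma'$ on edge $e$ and one on edge $j$.** Eq. (6) gives $\tau=-1/[\sigma'(\sigma+\rho)(\sigma'+\rho)]$. Its integral tends to $-\zeta_2m_{ej}$ for a long cell. For a short cell there is an additional constant.
- **All points on one edge or on two adjacent edges.** Here $\tau=0$.

In the third and fourth cases, $T$ is the $D$ of the non-empty cell times a factor built from the empty cells.

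Suppose now that $n$ is odd. We can then rescale the twistors so that all $x^2_{a,a+2}$ stay fixed during the variation, because $1+w+w^2+w^3$ has no zero with $w^n=1$. We keep the $\epsilon_i$ fixed too.

In this gauge $\delta\varphi=0$ on empty cells, $\delta\ln D=O(\epsilon)$ on short cells, and $\delta N_1=0$. Eq. (3) gives $\delta M_1=2\delta\varphi$, so
$$
\delta P_2=\int\omega\,\delta M_1=\sum_{\rm cells}m_{ij}\,\delta\ln D_{ij}.
$$
Write $\delta_{ej}=\delta\ln\langle\bar ej\rangle$, which vanishes for $j=e\pm2$. Collecting the terms, we get $\delta\tilde R_n=\sum C_{ej}\delta_{ej}+o(1)$. The sum is over ordered pairs that form long cells, and
$$
C_{ej}=-\int_{ej}\omega\,(M_2-3M_1)+\sum_kp_{ejk}H_{ejk}-4\zeta_2m_{ej}.\tag{16}
$$
Here $k$ runs over the edges at distance at least two from both $e$ and $j$.

### 3.3 The $\bar Q$ equation

Let us state the three inputs.

**The $\bar Q$ equation** (eqs. (1.2), (3.6) and (3.7) of ref. [18]). Take the one-loop NMHV ratio function at $n+1$ points, in the collinear limit that splits edge $e$ at $s$ into two edges $e'$ and $e''$. Make the replacement
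$$
[i,j,k,e',e'']\to\eta_{ij}+\eta_{jk}-\eta_{ik},\qquad\eta_{jk}=(\delta_{ek}-\delta_{ej})\,d_s\ln\langle X_sjk\rangle,\tag{17}
$$
reading $\delta_{e,e\pm1}$ as $\delta_{e,e+2}$, and drop all other R-invariants. Integrating over $s$ and summing over $e$ gives $\delta R_n$. Logarithms of the collinear parameter are kept, and cancel after the integration. We identify this parameter with the regulator of the cell $(e{-}1,e{+}1)$.

**The box expansion** [20, 21]. With $[i,b,c]=[i,b^-,b^+,c^-,c^+]$, the one-loop ratio function is
$$
-\sum_{(i,b,c)}B(i;b,c)\,[i,b,c]+\sum_{\{j,k\}}B(j;k^-,k^+)\sum_{b\in(j,k),\;c\in(k,j)}[j,b,c].\tag{18}
$$
The first sum is over cyclically ordered triples. The box function is $B(i;b,c)=L(m)+\frac12m\bar m$, where $m$ and $\bar m$ are the masses of $i\times(b,c)$ and $(i^+,b)\times(c,i^-)$ (table 1 of ref. [21]).

**Collinear limits** (sec. 2 of ref. [18]). We have $R_{n+1}\to R_n$ and $R_4=R_5=0$. In the limit that lowers the MHV degree, the one-loop NMHV ratio function goes to zero.

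We regard each R-invariant as an oriented simplex. Let $E_{jk}$ be the coefficient of the face $(j,k,e',e'')$ in the boundary of the sum (18). Then eq. (17) says that
$$
\delta R_n=\sum_e\int_{s\in e}\;\sum_{j<k}E_{jk}\,\eta_{jk},
$$
with the labels ordered from $e+1$ to $e-1$.

A boundary has no boundary, so $\sum_{j\le l<k}E_{jk}=0$ for every $l$. We may therefore replace $\eta_{jk}$ by $\hat\eta_{jk}=\eta_{jk}-\sum_{l=j}^{k-1}\eta_{l,l+1}$. This vanishes for $k=j$ and $k=j+1$. Summation by parts gives, for any $t\in j$ and $r\in k$,
$$
\frac{\hat\eta_{jk}}{ds}=\int_t^r\delta_{eq}\,\omega_{sq}\,dq-\delta_{ej}\,\partial_s\ln\frac{\langle X_sjk\rangle}{\Delta_{st}}-\delta_{ek}\,\partial_s\ln\frac{\Delta_{rs}}{\langle X_sjk\rangle},\tag{19}
$$
where $\delta_{eq}$ refers to the edge containing $q$.

Only non-adjacent $j,k$ remain. With $(j,k|a)=(j,k,a^-,a^+)$, we have
$$
\partial[i,b,c]=(b^-,b^+|c)+(i,b^-|c)-(i,b^+|c)+(c^+,i|b)-(c^-,i|b).
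$$
So $(j,k|a)$ enters the boundary of eq. (18) multiplied by minus the combination
$$
B(j;k^+,a)-B(j;k^-,a)+B(k;a,j^-)-B(k;a,j^+)+B(j;k^-,k^+)=S^a_{jk}.
$$
To check this equality, note that the dilogarithms are those of eq. (12). The five masses $\bar m$ have the form $v+m_2,\ v,\ w+m_1,\ w,\ v+w$, so the products add up to $m_1m_2$.

Hence $E_{jk}=-S^s_{jk}$, except in two cases.

**(a) The case $k=e-1$, and its mirror image $j=e+1$.** The same face also occurs as $-(e'',j|e^-)$. Let $m_*$ be the mass of the new short cell $(e{-}1,e'')$, and put $\ell_a=\ln(1+\rho(a)/\sigma)$.

If $m_*$ were zero, $S^{e^-}_{e''j}$ would vanish, since eq. (6) gives $\kappa_{e^-}=0$. For large $m_*$, eq. (12) therefore gives
$$
S^{e^-}_{e''j}=m_*m_{e'j}+L(\ell_{j^-})-L(\ell_{j^+}).
$$
The term in $m_*$ cancels the same term in the coefficient of $(j,e{-}1|s)$. In terms of the $n$-gon we are left with
$$
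E_{j,e-1}=-S^s_{j,e-1}+L(\ell_{j^-})-L(\ell_{j^+}).
$$
Since $\hat\eta_{j,e-1}=-\sum_{a>j}(\delta_{ea^+}-\delta_{ea^-})\,d\ell_a$, the extra dilogarithms contribute
$$
\sum_{e+2<a<e-2}(\delta_{ea^+}-\delta_{ea^-})\int_0^\infty d\ell\,\big(\zeta_2-L(\ell)\big).
$$
This is proportional to $\delta_{e,e-2}-\delta_{e,e+2}=0$.

**(b) The case $(j,k)=(e+1,e-1)$.** Up to a sign, $E_{jk}$ is the sum of the coefficients of the invariants $[i,e{-}1,e',e'',e{+}1]$. This sum is the degree-lowering collinear limit, so it vanishes. Eq. (12) gives instead $S^s_{jk}=-\zeta_2$.

Altogether,
$$
\delta R_n=-\sum_e\int_{s\in e}\Big[\int_{t<r}dt\,dr\;\kappa_s\,\hat\eta_{jk}+\zeta_2\,\hat\eta_{e+1,e-1}\Big],\tag{20}
$$
where $t\in j$ and $r\in k$ run over the contour outside edge $e$.

Let us read off the coefficient of $\delta_{ej}$ for a long cell. Put $\xi=\rho/(\sigma+\rho)$, which is uniformly distributed in $(0,1)$ by eq. (6). There are three contributions.

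1. **The first term of eq. (19).** The integral of $\kappa_s$ over all $t<q<r$ is $(M_2-M_1)(s,q)$. The part with $r$ on edge $e$, at $\sigma'<\sigma$, has $\kappa_s=-1/[(\sigma+\rho(t))(\sigma'+\rho(t))]$. It integrates to $-\mathrm{Li}_2(1-\xi)$. Removing this part and its mirror image leaves
$$
-\int_{ej}\omega\,\big[M_2-M_1+\mathrm{Li}_2(\xi)+\mathrm{Li}_2(1-\xi)\big].
$$

2. **The other two terms of eq. (19).** We use eq. (11). The integral of $\alpha$ over the third point is $2M_1$, of which $-\ln[\xi(1-\xi)]$ comes from edge $e$. When $t$ and $r$ both lie on edge $j$, the two terms combine to $\kappa_s\alpha_s=\alpha_r\omega_{st}+\alpha_t\omega_{rs}+\tau$, and $\tau$ gives $-\zeta_2m_{ej}$. The total is
$$
\int_{ej}\omega\,\big[2M_1+\ln\xi+\ln(1-\xi)\big]+\sum_kp_{ejk}H_{ejk}-\zeta_2m_{ej}.
$$

3. **The last term of eq. (20).** It gives $-\zeta_2m_{ej}$.

At a fixed point of the cell, the regulator changes the integrals of eq. (11) by $O(\epsilon\ln\epsilon)$. On a long cell $\omega$ is bounded and $M_1,M_2$ have only logarithmic singularities. We may therefore expand in $\epsilon$ either before or after integrating over the cell.

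Since $\int_0^1d\xi\,[\mathrm{Li}_2(\xi)-\ln\xi]=\zeta_2$, the three contributions add up to eq. (16). The positive domain is connected, so $R_n-\tilde R_n$ is constant for odd $n$.

### 3.4 Collinear limits

Let an $(n+1)$-gon approach an $n$-gon whose edge $e$ is split into $e'$ and $e''$. We take all short masses to be of order $\ln(1/\epsilon)$, where $\epsilon$ is the collinear parameter. The uniform estimate of sec. 3.1 allows this.

By eq. (3), relative errors $O(\epsilon)$ in the $x^2_{ab}$ have no effect in the limit. The chord measure is then that of the $n$-gon, together with two new cells $(e{-}1,e'')$ and $(e',e{+}1)$.

The difference $\mathcal N_{n+1}-\mathcal N_n$ counts the families that contain a new chord. By the bound used in sec. 3.1, their other chords end on edge $e$ or lie in the cell $(e{-}1,e{+}1)$, up to negligible terms.

By eq. (6), such families see the arc from edge $e+2$ to edge $e-2$ as a single edge. The difference is therefore the same as that between a pentagon and a square:
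$$
\tilde R_{n+1}\to\tilde R_n+\tilde R_5-\tilde R_4 .
$$
Since $R_{n+1}\to R_n$, the difference $R_n-\tilde R_n$ is constant for even $n$ too, and it is linear in $n$. In Appendix A we find $\tilde R_4=6\zeta_4$ and $\tilde R_5=\frac{35}4\zeta_4$. This proves eq. (1).

No six-point data were used, so the hexagon provides a test. In Appendix A we evaluate eq. (1) exactly at $u_1=u_2=u_3=1$. We find $R_6/4=-\pi^4/36$, which is the known value [5, 6].

## 4. Antipodal Symmetry

### 4.1 The letter map

On the parity-even locus the polygon lies in three dimensions. There is then a symplectic product $\langle ij\rangle$ with $\langle i\,i{+}1\rangle=0$, and
$$
\langle ijkl\rangle=\langle ik\rangle\langle jl\rangle-\langle il\rangle\langle jk\rangle-\langle ij\rangle\langle kl\rangle .
$$
To treat edges and vertices alike, we give the lines a free normalisation, $X_a=e^{-\theta^*_a}(Z_{a^-}Z_{a^+})$.

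We write symbol entries as logarithms. Besides $\varphi_{ab}$ and $\psi_{ij}=\ln\langle ij\rangle$, the letters are
$$
A_{i;bc}=\ln\big(x^2_{i^-b}x^2_{i^+c}-x^2_{i^-c}x^2_{i^+b}\big),\qquad A^*_{a;jk}=\ln\big(\langle a^-j\rangle\langle a^+k\rangle-\langle a^-k\rangle\langle a^+j\rangle\big).
$$
They obey the following relations, the first of which defines $\theta_i$:
$$
\begin{aligned}
\psi_{i-1,i+1}&=\theta_i+\theta^*_{i^-}+\theta^*_{i^+},&\qquad \varphi_{a-1,a+1}&=2\theta^*_a+\theta_{a^-}+\theta_{a^+},\\
A_{i;j^-j^+}&=2\psi_{ij}+\theta_i+\theta_j,& A^*_{a;b^-b^+}&=\varphi_{ab}+\theta^*_a+\theta^*_b .
\end{aligned}\tag{21}
$$

Let $\Theta$ shift all labels by $\frac12$ and substitute
$$
\varphi\mapsto2\psi,\quad\psi\mapsto\varphi,\qquad A\mapsto2A^*,\quad A^*\mapsto A,\qquad\theta\mapsto2\theta^*,\quad\theta^*\mapsto\theta.\tag{22}
$$
Let $\bar\Theta$ be $\Theta$ followed by reversal of the entries. We will show that the symbol $\mathcal S$ satisfies
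$$
\boxed{\;\bar\Theta\,\mathcal S(R_n)=4\,\mathcal S(R_n)\quad\text{for all }n\ge6\;}\tag{23}
$$
This is the conjecture stated in eq. (3.3) of ref. [17]. At six points, eq. (22) gives $u\mapsto vw/[(1-v)(1-w)]$ up to a dihedral relabelling, in agreement with the map found there.

For a discrete label, $\partial_if$ will mean $f(i^+)-f(i^-)$, and similarly for $\partial_a$. A strip has mass $m_{i;bc}=\partial_i(\varphi_{\cdot c}-\varphi_{\cdot b})$. We define dual masses, carried by chords that join vertices, by
$$
\mu_{ab}=\partial_a\partial_b\psi,\qquad\mu_{a;jk}=\partial_a(\psi_{\cdot k}-\psi_{\cdot j}).
$$
We regulate $\psi$ as we did $\varphi$: we give $\langle i\,i{+}1\rangle$ small values and fix $\psi_{ii}$ by $\mu_{a,a+1}=0$. The logarithms of the regulators are treated as extra letters.

For strips that contain a short cell, we have in the limit
$$
A_{i;bc}=\varphi_{i^-b}+\varphi_{i^+c},\qquad A^*_{a;jk}=\psi_{a^-j}+\psi_{a^+k}.\tag{24}
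$$
The map $\Theta$ preserves eqs. (21) and (24). Appendix B shows that there are no further relations, so $\Theta$ is well defined.

### 4.2 The symbol

In three dimensions $p_{ijk}=p_{ikj}$. For non-adjacent edges, $T^2$ is therefore four times the product of the three $D$'s.

Apply eq. (14) to the function that equals $\delta\psi_{ij}+\frac12\delta(\theta_i+\theta_j)$ on each cell $ij$. On non-empty cells this is $\frac12\delta\ln D_{ij}$, so the right side reproduces eq. (15) except on degenerate triples. By sec. 3.2, $\int\tau$ on those triples consists only of constants and of logarithms multiplied by $\zeta_2$. These do not affect the symbol. To this accuracy,
$$
\delta P_4=\sum_{\{a,b\}}G_3(a,b)\,\delta\mu_{ab},\qquad G_3=M_3-2M_2.\tag{25}
$$

Let us now vary $G_3(a,b)$. In the following, integrals run over $t\in(a,b)$ and $r\in(b,a)$. Let $M^<$ and $M^>$ be the masses of $(a,t)\times(b,r)$ and $(t,b)\times(r,a)$. Note that
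$$
G_2\equiv M_2-M_1=\int\kappa_a=\int\kappa_b .
$$

Put $h=\delta\varphi$, and let $\Sigma_ah$ and $\Sigma_bh$ be its sums around the triangles $atr$ and $btr$. Counting rectangles as in sec. 3.2 gives
$$
\begin{aligned}
\delta M_3&=2h_{ab}M_2+2\!\int\! h\omega\,(M^<+M^>)-\!\int\!(\kappa_a+\omega)\,\Sigma_ah-\!\int\!(\kappa_b+\omega)\,\Sigma_bh,\\
\delta M_2&=2h_{ab}M_1+4\!\int\! h\omega-\!\int\!\omega\,(\Sigma_ah+\Sigma_bh).
\end{aligned}
$$
Take the difference of these two lines. Then add $\int\delta\omega\,(M^<+M^>-2)=\delta M_2-2\delta M_1$ and subtract $\delta\int(\kappa_a+\kappa_b)=2\delta G_2$. The result is
$$
\delta G_3=2G_2\,\delta\varphi_{ab}+\int\big[\omega\,(M^<+M^>-2)\,\delta\ln D-\kappa_a\,\delta\ln K_a-\kappa_b\,\delta\ln K_b\big].
$$

Direct differentiation shows that
$$
\omega\,(M^<+M^>-2)=\partial_t\partial_r(M^<M^>)+\kappa_a+\kappa_b .
$$
The product $M^<M^>$ vanishes on the boundary of the integration region, so we can sum by parts over the cells.

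Eq. (10) gives $\ln K_a=2A^*_{a;jk}-2\theta^*_a+\theta_j+\theta_k$, unless $j$ or $k$ touches $a$. In that case $S^a_{jk}$ tends to a constant by eq. (12), and the term does not affect the symbol. Thus
$$
\tfrac12\delta G_3=G_2\,\delta A^*_{a;b^-b^+}+\sum_{cd}M^<M^>\delta\mu_{cd}-\sum_{jk}\Big[S^a_{jk}\,\delta(A^*_{a;jk}-\psi_{jk})+(a\leftrightarrow b)\Big],\tag{26}
$$
where $cd$ and $jk$ cross $ab$.

Define the tensors
$$
\begin{aligned}
\beta_{i;bc}&=m_{i;bc}\otimes(A_{i;bc}-\varphi_{bc}),&\qquad\nu_{jk}&=m_{jk}\otimes A_{j;k^-k^+},\\
\beta^*_{a;jk}&=(A^*_{a;jk}-\psi_{jk})\otimes\mu_{a;jk},&\nu^*_{ab}&=A^*_{a;b^-b^+}\otimes\mu_{ab},
\end{aligned}
$$
each taken to be zero when its mass vanishes. We have $dL(m_{i;bc})=m_{i;bc}\,d(A_{i;bc}-\varphi_{i^-b}-\varphi_{i^+c})$. Inserting this in eq. (12) gives
$$
\mathcal S(S^a_{jk})=\partial_k\beta_{j;\cdot a}-\partial_j\beta_{k;a\cdot}+\nu_{jk}.
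$$
The symbol of $G_2(a,b)$ is the sum of this expression over the cells crossing $ab$, in which the first two terms telescope.

Combining this with eqs. (5), (25) and (26), we arrive at
$$
\begin{aligned}
-\tfrac12\mathcal S(R_n)={}&\sum_{jk\text{ crosses }ab}\nu_{jk}\otimes\nu^*_{ab}
+\sum_{\rm alt}(m\otimes m'+m'\otimes m)\otimes(\mu\otimes\mu'+\mu'\otimes\mu)\\
&-\sum_{(i,b,c)}\beta_{i;bc}\otimes\nu^*_{bc}-\sum_{(a,j,k)}\nu_{jk}\otimes\beta^*_{a;jk}\\
&-\sum_{(a,j,k)}\partial_k\beta_{j;\cdot a}\otimes\beta^*_{a;jk}+\sum_{(a,j,k)}\partial_j\beta_{k;a\cdot}\otimes\beta^*_{a;jk}.
\end{aligned}\tag{27}
$$
Triples are cyclically ordered. The sum marked "alt" is over four pairwise crossing diagonals that alternately join edges, with masses $m,m'$, and vertices, with masses $\mu,\mu'$.

The symmetry can now be read off. Up to the shift of labels, $\bar\Theta$ acts by
$$
m\mapsto2\mu,\quad\mu\mapsto m,\qquad\beta\mapsto4\beta^*,\quad\beta^*\mapsto\beta,\qquad\nu\mapsto4\nu^*,\quad\nu^*\mapsto\nu .
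$$
Each sum in the first line of eq. (27) goes to four times itself. The two sums in the second line are exchanged, with the same factor. For the third line,
$$
\bar\Theta\sum\partial_k\beta_{j;\cdot a}\otimes\beta^*_{a;jk}=4\sum\beta_{i;bc}\otimes\partial_c\beta^*_{b;\cdot i}=-4\sum\partial_k\beta_{i;b\cdot}\otimes\beta^*_{b;ki}.
$$
The summation by parts has no boundary terms, because $\beta_{i;bb}=\beta^*_{b;ii}=0$. Together with its mirror image, this shows that the two sums in the third line are also exchanged. This proves eq. (23).

## 5. Conclusion

The two-loop correction to the BDS ansatz is given for every multiplicity by counting families of at most four crossing chords. In parity-even kinematics there is a second chord measure, carried by the vertices. Antipodal symmetry exchanges the two measures.

Several questions remain.

- Golden and Spradlin expect $R_n$ to be positive throughout the positive domain [8]. Eq. (1) turns this into an inequality between crossing numbers of a positive measure. We have not proved it.
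- Eq. (1) is an integral formula. We have not reduced it to a basis of polylogarithms for general $n$.
- The $N_k$ are defined without Gram determinant constraints. Does eq. (1) still give the Wilson loop when these constraints are dropped?
- Eq. (23) concerns the symbol. Can it be extended to the terms containing zeta values?
- Our results are restricted to two loops. It would be interesting to find chord formulae at three loops, or for the periodic Wilson loops that describe form factors.

## Appendix A. The Square, the Pentagon and a Hexagon

**The square.** There are two cells, and each chord of one crosses each chord of the other. So $1+\mathcal N=F(m)F(m')$, and eq. (8) gives
$$
P_2=mm'-2\zeta_2,\qquad P_4=4\zeta_4-2\zeta_2mm'+2\zeta_3(m+m').
$$
Therefore $\tilde R_4=4\zeta_2^2-4\zeta_4=6\zeta_4$.

**The pentagon.** Label the short cell $(e{-}1,e{+}1)$ by $e$ and call its mass $m_e$. The families contained in three consecutively labelled cells contribute
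$$
\sum_eF(m_e)\big[F(m_{e-1}+m_{e+1})-F(m_{e+1})\big]\tag{28}
$$
to $\mathcal N$. Each term has the form (13) multiplied by $m_{e-1}$, so it drops out of $\tilde R_5$.

The other families of at most four chords use a chain of three or four cells, in which neighbours share an edge. There are five chains of each length.

At $\epsilon=0$ a cell has density $dv\,dw/(1-vw)^2$ on the unit square. Chords in neighbouring cells cross when their coordinates on the shared edge add up to less than one. A chord with coordinate $v$ is therefore crossed by a strip of mass $-\ln v$ in the neighbouring cell.

A chain of four cells contributes to $P_4$
$$
I=-\int_0^1\frac{dv}v\,\ln(1-v)\,\mathrm{Li}_2(1-v)=\tfrac34\zeta_4 .
$$

In a chain of three cells, $N_4$ has two chords in one of the cells, and $-3N_3$ subtracts one term for each choice of that cell.

- For an end cell, eq. (7) leaves $-\mathrm{Li}_2(1-v)$, which gives $-I$.
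- In the middle cell, crossing pairs with largest coordinates $v,w$ have density $vw/(1-vw)^2$. The subtraction leaves $-1/(1-vw)$, which gives $-\int dv\,dw\,\ln v\ln w/(1-vw)=-\zeta_4$.

Hence $\tilde R_5=-5(I-2I-\zeta_4)=\frac{35}4\zeta_4$.

**The hexagon at $u_1=u_2=u_3=1$.** This point is reached by continuation through positive cross-ratios, and the long cells have zero mass there. Apart from eq. (28), only two closed chains of three cells contribute.

Fix $(v,w)$ in the doubled cell. The other two cells give
$$
\int_{v'+w'<1}\frac{(1-v)(1-w)\,dv'\,dw'}{[1-(1-v)v'][1-(1-w)w']}=\mathrm{Li}_2(1-v)+\mathrm{Li}_2(1-w)-\mathrm{Li}_2(1-vw).
$$
The integral of this against $1/(1-vw)$ is $2I-\frac12\zeta_2^2=\frac14\zeta_4$. There are six choices of doubled cell, so $\tilde R_6=\frac32\zeta_4$. Eq. (1) then gives $R_6=-10\zeta_4=-\pi^4/9$.

## Appendix B. Independence of the Letters

Apart from the regulators, eqs. (21) and (24) reduce all letters to the following:

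- the $\theta_i$ and $\theta^*_a$;
- the $\varphi$ and $\psi$ whose labels are at distance at least three;
- the $A$ and $A^*$ whose strips consist of two or more cells, all of them long.

We claim that these are linearly independent modulo constants. For $n=6$ and $7$, their conformally invariant combinations are the bases of 6 and 28 letters in Appendix B of ref. [17].

For $n\ge8$ we use induction. Shrink an edge $k$ and straighten the vertex $k^+$, keeping all twistors and lines finite. Then $\theta_k$ and $\theta^*_{k^+}$ diverge independently, so they cannot occur in a relation. Every other letter in the list becomes a letter of the $(n-1)$-gon, under the identifications $k^-\sim k^+$ and $k\sim k+1$.

A three-index letter belongs to the list when the gaps between its labels are at least $\frac52$, $2$ and $\frac52$. These add up to seven, so for $n\ge8$ one gap exceeds its minimum by at least one. We take the limit inside that gap, away from the three labels.

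The letter then remains in the list, and no other letter has the same limit. By the induction hypothesis its coefficient in any relation vanishes. Once the three-index letters are excluded, the same argument removes the two-index ones.

Finally, $\Theta$ turns each unit of weight in a line into two units of weight in a twistor, and each unit in a twistor into one unit in a line. It therefore maps conformally invariant letters to conformally invariant letters, as the conjecture requires.
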